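\documentclass[graybox]{svmult}
\usepackage{mathptmx,amsmath,amsfonts,amssymb}

\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newenvironment{proofof}[1]{\medskip\noindent{\it Proof of #1}. \rm}{\hfill\qed\medskip}

\begin{document}

\title*{Tail decay rates of a multidimensional SRBM: Counterexamples to the Miyazawa--Kobayashi conjecture and a corrected description of the convergence domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Convergence domain of a multidimensional SRBM}
\institute{}
\maketitle

\abstract{We study the stationary distribution of a semimartingale reflecting Brownian motion on the $d$-dimensional orthant. Miyazawa and Kobayashi conjectured that the convergence domain of its moment generating function, and hence the decay rates of its marginal distributions, can be found by iterating an inequality derived from the stationary equation. This is known for $d=2$ and for skew symmetric data. We prove that it is false for every $d \ge 3$. For $d=3$ it fails on an open set of data, which includes a feed-forward network, and the true decay rate can exceed the conjectured one by an arbitrarily large factor. We also identify the cause. Once it has started, the iteration finds exactly what convex piecewise linear subsolutions can prove, while the true domain requires nonconvex ones. A second example shows that the iteration may never start although the tails are light.}

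\section{Introduction}
\label{sect:intro}

A semimartingale reflecting Brownian motion, SRBM for short, is a diffusion on the nonnegative orthant of $\R^d$. It moves as a Brownian motion in the interior, and is pushed back in a fixed direction on each boundary face. It is the standard heavy traffic model of a queueing network with $d$ stations. Its stationary distribution is rarely available in closed form, so one asks how fast the tails decay. A natural object for this question is the convergence domain $\D$ of the stationary moment generating function.

For $d=2$, the problem is well understood. Avram, Dai and Hasenbein \cite{ADH} solved the associated variational problem. Dai and Miyazawa \cite{DM} determined $\D$, and derived from it the exact asymptotics of the marginal distributions. Asymptotics of the density are given by Franceschi and Kourkova \cite{FK}. The domain is found in \cite{DM} by an iteration. The stationary equation shows that the moment generating function is finite at a new point if certain boundary terms are finite there, and this in turn gives new information on the boundary terms.

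The iteration makes sense in every dimension. Miyazawa and Kobayashi \cite{MK} conjectured that its limit, which solves a fixed point equation, always gives $\D$ and the decay rates of the marginal distributions. They noted that this holds for $d=2$, and verified it for skew symmetric data in all dimensions. A parallel conjecture for reflecting random walks is in \cite{Miy}. For the reflection matrices of Harrison and Reiman \cite{HR}, large deviations principles are available in all dimensions by Majewski \cite{Maj} and Dupuis and Ramanan \cite{DR}. They express the decay rates by a minimization over paths, which is hard even for symmetric data with $d=3$ (see \cite{LH}). The conjecture would replace this minimization by convex geometry in $\R^d$. We know of no earlier proof or disproof of it for general $d \ge 3$.

Our aim is to disprove the conjecture and to explain where it goes wrong. The simplest counterexample has three stations. Stations 1 and 2 receive inputs with correlation $-r$, where $\frac12 < r < 1$, and both feed station 3. We show that the stationary content $Z_3$ of the last station satisfies
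\[
 \lim_{x\to\infty} \frac1x \log P(Z_3 \ge x) = -(1+2r),
\]
while the conjectured rate is at most $\sqrt{8r} < 1+2r$. This model belongs to a two parameter family in which the ratio of the two rates is unbounded (Theorem~\ref{thr:ff}). The failure does not depend on how the iteration is organized: no point at which the stationary inequality can be applied comes close to the true rate.

The proofs use homogeneous subsolutions built from linear functions by maxima and minima. Smoothing homogeneous Lyapunov functions of an SRBM, and perturbing the reflection to make room for the smoothing, go back to Dupuis and Williams \cite{DW}. Minima of affine functions were used as subsolutions by Dupuis and Wang \cite{DWa} in importance sampling. With these tools, we describe $\D$ under a contraction condition on the reflection matrix (Theorem~\ref{thr:true}), and we describe the limit of the iteration (Theorem~\ref{thr:convex}). The two descriptions differ by a convexity requirement.

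There are six sections. Section~\ref{sect:srbm} introduces the SRBM and states the conjecture. Section~\ref{sect:method} develops the subsolution method and compares the two domains. The counterexamples are given in Sections~\ref{sect:ff} and~\ref{sect:cyclic}. Section~\ref{sect:remarks} lists some questions that we leave open.

\section{SRBM and the conjectured convergence domain}
\label{sect:srbm}

Let $S=\R_+^d$, and let $F_i=\{z\in S; z_i=0\}$ be its $i$-th face. We write $\br{\cdot,\cdot}$ and $|\cdot|$ for the Euclidean inner product and norm, and $e_i$ for the $i$-th unit vector. Inequalities between vectors are componentwise. An SRBM with data $(\Sigma,\mu,R)$ is a continuous process in $S$ of the form
\[
 Z(t)=Z(0)+X(t)+RY(t), \qquad t\ge 0.
\]
Here $X$ is a Brownian motion with covariance matrix $\Sigma$, drift $\mu$ and $X(0)=0$. Each $Y_i$ is continuous and nondecreasing, starts from $0$, and increases only when $Z\in F_i$. We always assume:
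\begin{itemize}
\item[(i)] $\Sigma$ is positive definite.
\item[(ii)] $R$ is completely-$\mathcal S$, that is, each of its principal submatrices maps some positive vector to a positive vector.
\end{itemize}
Then the SRBM exists, is unique in law, and is a Feller Markov process \cite{TW}. It has at most one stationary distribution (see \cite{DW,HW}). Denote the $i$-th column of $R$ by $R^{(i)}$, and put
\[
 \psi(\theta)=\tfrac12\br{\theta,\Sigma\theta}+\br{\mu,\theta},\qquad
 \rho_i(\theta)=\br{R^{(i)},\theta},\qquad
 \Gamma=\{\theta\in\R^d;\psi(\theta)<0\}.
\]
The transpose of $R$ is also completely-$\mathcal S$ \cite{RW}. Hence we can fix a vector $w>0$ such that $\rho_i(w)>0$ for all $i$.

Some of our results use the following condition, which is stronger than (ii).
\begin{itemize}
\item[(iii)] $R$ has unit diagonal, and the matrix $Q$ with $Q_{ii}=0$ and $Q_{ij}=|R_{ij}|$ for $i\ne j$ has spectral radius less than $1$.
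\end{itemize}
It covers the reflection matrices of open single class networks, after their columns are normalized.

Suppose that the stationary distribution $\pi$ exists, and let $Z$ be a random vector with this distribution. Define the boundary measures by $\nu_i(B)=E_\pi\int_0^1 1(Z(t)\in B)\,dY_i(t)$. Let
\[
 \varphi(\theta)=\int e^{\br{\theta,z}}\pi(dz),\qquad
 \varphi_i(\theta)=\int e^{\br{\theta,z}}\nu_i(dz),\qquad
 \D=\mbox{interior of }\{\theta;\varphi(\theta)<\infty\}.
\]
Note that $\varphi_i$ does not depend on $\theta_i$. When all its terms are finite, the stationary equation is
\[
 \psi(\theta)\varphi(\theta)+\sum_{i=1}^d\rho_i(\theta)\varphi_i(\theta)=0 .
\]
For $\theta\in\Gamma$, it suggests the stationary inequality
\begin{equation}
\label{eqn:ineq}
 |\psi(\theta)|\varphi(\theta)+\sum_{i:\,\rho_i(\theta)<0}|\rho_i(\theta)|\varphi_i(\theta)
 \le \sum_{i:\,\rho_i(\theta)>0}\rho_i(\theta)\varphi_i(\theta).
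\end{equation}
The method of \cite{DM,MK} is to deduce that the left side is finite from the finiteness of the right side. Each new point is then combined with the old ones, using that convergence domains are convex lower sets. Here a set $G$ is called a lower set if $\theta'\le\theta\in G$ implies $\theta'\in G$.

We state this iteration in our own notation. For $G\subset\R^d$, call $\theta$ {\it $G$-admissible} if $\theta\in\Gamma$ and, for each $i$,
\[
 \rho_i(\theta)\le 0 \qquad\mbox{or}\qquad \theta\in G+\R e_i .
\]
Let $G^{(0)}=\{\theta;\theta\le0\}$. Let $G^{(n+1)}$ be the smallest convex lower set containing $G^{(n)}$ and all $G^{(n)}$-admissible points, and put $G^{(\infty)}=\bigcup_n G^{(n)}$. Thus $G^{(\infty)}$ is the smallest convex lower set that contains $0$ and all its own admissible points.

\medskip
\noindent{\bf Conjecture} (Miyazawa and Kobayashi \cite{MK}). {\it If $\pi$ exists, then $\D$ is the interior of $G^{(\infty)}$, and, for each nonzero $c\ge0$,}
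\[
 \lim_{x\to\infty}\frac1x\log P(\br{c,Z}\ge x)=-\sup\{t\ge0; tc\in G^{(\infty)}\}.
\]

\begin{remark}{\rm
\label{rem:versions}
The iteration can be organized in other ways. One may keep a separate set for each $\varphi_i$, describe the final domain by intersecting these sets, or select a solution of the fixed point equation without iterating. In each case the sets are generated, through projections and convex lower hulls, by points at which (\ref{eqn:ineq}) is applied. Such points lie in $\Gamma$ and satisfy $\varphi(\theta)<\infty$. Parts (a) and (c) of Theorem~\ref{thr:ff} use only these two properties, so they apply to all these versions.
}\end{remark}

\section{Subsolution method}
\label{sect:method}

We first give an upper and a lower bound for the stationary tails. We then use them to compare $\D$ with $G^{(\infty)}$.

\subsection{Upper bounds from subsolutions}

\begin{definition}{\rm
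A function $V$ on $S$ is a {\it subsolution} if it is Lipschitz, positively homogeneous of degree one and positive on $S\setminus\{0\}$, and if, for some $\delta>0$,
\begin{itemize}
\item[(S1)] $\psi(\nabla V(z))\le0$ for almost every $z\in S$;
\item[(S2)] for each $i$, $\rho_i(\nabla V(z))\le0$ for almost every $z\in S$ with $z_i<\delta|z|$.
\end{itemize}
}\end{definition}

\begin{lemma}{\rm
\label{lem:upper}
If there is a subsolution $V$, then $\pi$ exists, and $e^{tV}$ is integrable with respect to $\pi,\nu_1,\ldots,\nu_d$ for every $t\in(0,1)$.
}\end{lemma}

\begin{proof}
Fix $s\in(t,1)$. There is a $c>0$ with $V(z)\ge c|z|$. By homogeneity $\br{z,\nabla V(z)}=V(z)$, so $|\nabla V|\ge c$ almost everywhere. Since
\[
 \psi(sp)=s\psi(p)-\tfrac12s(1-s)\br{p,\Sigma p},
\]
(S1) gives a $\kappa>0$ such that $\psi(s\nabla V)\le-3\kappa$ almost everywhere. Take a smooth probability density $\eta$ with compact support in $(0,1)^d$, and put
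\[
 V_L(z)=s\int V(z+Ly)\eta(y)\,dy,\qquad L>0 .
\]
This function is smooth in a neighborhood of $S$, and $V_L-sV$ is bounded. Its second derivatives are $O(1/L)$ uniformly in $z$. Its gradient is an average of $s\nabla V$, so $\psi(\nabla V_L)\le-3\kappa$ by convexity. By (S2), $\rho_i(\nabla V_L(z))\le0$ for $z\in F_i$ with $|z|\ge L/\delta$.

Choose $\varepsilon>0$ so small that $\varepsilon\br{w,z}\le(s-t)V(z)$ on $S$ and $\psi(\nabla V_L-\varepsilon w)\le-2\kappa$ for all $L$. Then choose $L$ so large that $\frac12\sum_{j,k}\Sigma_{jk}\partial_j\partial_kV_L\le\kappa$. The function
\[
 f(z)=\exp\big(V_L(z)-\varepsilon\br{w,z}\big)
\]
is at least a positive multiple of $e^{tV}$. Let $\mathcal A$ be the generator of $X$. We have $\mathcal Af\le-\kappa f$ on $S$, and $\rho_i(\nabla f)\le-\varepsilon\rho_i(w)f$ on $F_i$ outside a compact set. Hence, for a sufficiently large $K$, the function $g(z)=f(z)+Ke^{-\br{w,z}}$ satisfies
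\[
 \mathcal Ag\le K'-\kappa f\ \mbox{ on } S,\qquad
 \rho_i(\nabla g)\le-\varepsilon\rho_i(w)f\ \mbox{ on } F_i,
\]
where $K'$ is a constant. It\^o's formula, localization and $g\ge0$ yield
\begin{equation}
\label{eqn:ito}
 \kappa E\!\int_0^T\! f(Z(u))\,du+\varepsilon\sum_{i}\rho_i(w)E\!\int_0^T\! f(Z(u))\,dY_i(u)\le Eg(Z(0))+K'T .
\end{equation}

Take $Z(0)=0$. Since $f(z)\to\infty$ as $|z|\to\infty$, the time averaged distributions of $Z$ are tight. By the Feller property any limit point is stationary, and Fatou's lemma gives $\int f\,d\pi\le K'/\kappa$. Now start from $\pi$ and take $T=1$ in (\ref{eqn:ito}). This gives $\int f\,d\nu_i<\infty$. \qed
\end{proof}

Our explicit subsolutions have the form
\begin{equation}
\label{eqn:maxmin}
 V(z)=\max_{1\le j\le m}\ \min_{p\in A_j}\br{p,z},
\end{equation}
where $A_1,\ldots,A_m$ are finite subsets of $\R^d$. We call $p\in A_j$ {\it active} at $z$ if
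\[
 \br{p,z}=\min_{q\in A_j}\br{q,z}=V(z).
\]

\begin{lemma}{\rm
\label{lem:maxmin}
The function (\ref{eqn:maxmin}) is a subsolution if the following conditions hold.
\begin{itemize}
\item[(a)] $V>0$ on $S\setminus\{0\}$.
\item[(b)] $\psi(p)\le0$ for all $p\in A_1\cup\cdots\cup A_m$.
\item[(c)] For each $i$, every $p$ which is active at some point of $F_i\setminus\{0\}$ satisfies $\rho_i(p)\le0$.
\end{itemize}
}\end{lemma}

\begin{proof}
Outside finitely many hyperplanes, $\nabla V(z)$ is a vector which is active at $z$. Thus (b) gives (S1). The unit vectors of $S$ at which a given $p$ is active form a compact set. If $\rho_i(p)>0$, this set does not meet $F_i$ by (c), so $z_i$ is bounded away from zero on it. This gives (S2). \qed
\end{proof}

If every $A_j$ is a singleton, then $V$ is convex. In that case, we call a function satisfying (a)--(c) a {\it convex piecewise linear subsolution}.

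\subsection{Lower bounds from paths}

In this subsection we assume (iii). Let $x$ be a continuous path on $[0,T]$ with $x(0)\in S$. There is a unique path $z=x+Ry$ in $S$ such that each $y_i$ is continuous and nondecreasing, starts from $0$, and increases only when $z_i=0$. We write $z=\Phi(x)$, and use $\|\cdot\|$ for the supremum norm. The next lemma is a variant of the contraction argument of \cite{HR}. It is proved in Appendix A, together with the existence of $\Phi$.

\begin{lemma}{\rm
\label{lem:lip}
There is a constant $C$, independent of $T$, with the following property. Let $z'=x'+Ry'$ be a continuous path in $S$ on $[0,T]$. Suppose that each $y'_i$ is continuous and nondecreasing, starts from $0$, and increases only when $z'_i\le\eta$, where $\eta\ge0$. Then
\[
 \|\Phi(x)-z'\|\le C(\|x-x'\|+\eta).
\]
}\end{lemma}

Let $\Lambda(v)=\frac12\br{v-\mu,\Sigma^{-1}(v-\mu)}$. This is the convex conjugate of $\psi$, so
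\begin{equation}
\label{eqn:legendre}
 \Lambda(\nabla\psi(\theta))=\br{\theta,\nabla\psi(\theta)}-\psi(\theta).
\end{equation}
The cost of an absolutely continuous path $x$ on $[0,T]$ is $J(x)=\int_0^T\Lambda(\dot x(t))\,dt$. For $z\in S$, put
\[
 I(z)=\inf\{J(x);\ T\ge0,\ x(0)=0,\ \Phi(x)(T)=z\}.
\]
Scaling time and space together shows that $I$ is positively homogeneous.

\begin{lemma}{\rm
\label{lem:lower}
Assume (iii) and that $\pi$ exists. For $z\in S$ and $\varepsilon>0$,
\begin{equation}
\label{eqn:lower}
 \liminf_{n\to\infty}\frac1n\log P(|Z/n-z|<\varepsilon)\ge-I(z).
\end{equation}
Consequently, $\varphi(\theta)<\infty$ implies $\br{\theta,z}\le I(z)$ for all $z\in S$.
}\end{lemma}

\begin{proof}
Take a path $x$ with $x(0)=0$ and $\Phi(x)(T)=z$, and take $K$ with $P(|Z|\le K)\ge\frac12$. The stationary process satisfies
\[
 Z(n\,\cdot)/n=\Phi\big(Z(0)/n+X(n\,\cdot)/n\big).
\]
By Lemma~\ref{lem:lip} with $\eta=0$, for large $n$ we have $|Z(nT)/n-z|<\varepsilon$ whenever $|Z(0)|\le K$ and $\|X(n\,\cdot)/n-x\|<\varepsilon/(2C)$. These two events are independent. By Schilder's theorem \cite[Theorem 5.2.3]{DZ}, the second has probability at least $e^{-nJ(x)-o(n)}$. This proves (\ref{eqn:lower}). The last claim follows from
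\[
 \varphi(\theta)\ge e^{n(\br{\theta,z}-\varepsilon|\theta|)}P(|Z/n-z|<\varepsilon)
\]
by letting $n\to\infty$ and then $\varepsilon\to0$. \qed
\end{proof}

\subsection{The true domain and the conjectured domain}

We say that $V$ {\it dominates} $\theta$ if $\br{\theta,z}<V(z)$ for all $z\in S\setminus\{0\}$.

\begin{theorem}{\rm
\label{thr:true}
Assume (i) and (iii), and suppose that $\pi$ exists and $0\in\D$. Then
\[
 \D=\{\theta;\mbox{ some subsolution dominates }\theta\}=\{\theta;\ I\mbox{ dominates }\theta\}.
\]
For each nonzero $c\ge0$, the decay rate of $P(\br{c,Z}\ge x)$ exists and equals $\sup\{t\ge0;tc\in\D\}$.
}\end{theorem}

\begin{theorem}{\rm
\label{thr:convex}
Assume (i) and (ii), and suppose that $G^{(\infty)}$ contains a vector with all entries positive. Then the interior of $G^{(\infty)}$ is
\[
 \{\theta;\mbox{ some convex piecewise linear subsolution dominates }\theta\}.
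\]
}\end{theorem}

\begin{remark}{\rm
For Harrison--Reiman matrices, the statements of Theorem~\ref{thr:true} on $I$ and on the decay rates are consequences of the large deviations results in \cite{DR,Maj}. We include the theorem for its description by subsolutions, which is the correct counterpart of Theorem~\ref{thr:convex}. The two theorems point to two possible failures of the conjecture. Convex subsolutions may be too few, or the iteration may never reach a positive vector. Both failures occur, as we show in Sections~\ref{sect:ff} and~\ref{sect:cyclic}.
}\end{remark}

\begin{proofof}{Theorem~\ref{thr:true}}
If a subsolution $V$ dominates $\theta$, then $tV$ dominates a neighborhood of $\theta$ for some $t<1$. So $\theta\in\D$ by Lemma~\ref{lem:upper}. If $\theta\in\D$, then $I$ dominates $\theta$, by Lemma~\ref{lem:lower} applied to a slightly larger vector. In the same way, $0\in\D$ gives $I(z)\ge c_0|z|$ for some $c_0>0$. It remains to approximate $I$ by subsolutions.

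For $\delta\ge0$, define $I_\delta$ in the same way as $I$, but allow $y_i$ to increase whenever $z_i(t)\le\delta|z(t)|$. The paths $z=x+Ry$ are still required to stay in $S$. Then $I_\delta$ is positively homogeneous and $I_\delta\le I_0=I$. Appending a straight segment run at unit speed shows that $I_\delta$ is Lipschitz with constant $K_0=\max_{|v|=1}\Lambda(v)$.

Let $z$ be an interior point of $S$ at which $I_\delta$ is differentiable. Appending a short segment with velocity $v$ gives $\br{v,\nabla I_\delta(z)}\le\Lambda(v)$ for all $v$. Hence $\psi(\nabla I_\delta(z))\le0$. If $z_i<\delta|z|$, we may also append a short segment with $\dot x=\mu$ and $\dot y=ke_i$ for any $k>0$, and this costs nothing. Thus $\br{\mu+kR^{(i)},\nabla I_\delta(z)}\le0$, and letting $k\to\infty$ gives $\rho_i(\nabla I_\delta(z))\le0$. So $I_\delta$ satisfies (S1) and (S2) for $\delta>0$.

Now let $|z|=1$ and $C\delta\le\frac12$. Consider a path $z'=x+Ry'$ allowed in the definition of $I_\delta(z)$, with $J(x)\le I(z)\le K_0$. Put $M=\|z'\|$. Lemma~\ref{lem:lip} gives $\|\Phi(x)-z'\|\le C\delta M$. Hence $\Phi(x)$ reaches a point of norm at least $M/2$, and therefore $c_0M/2\le J(x)\le K_0$. It follows that $\Phi(x)$ ends within distance $2CK_0\delta/c_0$ of $z$. Since $I$ is Lipschitz, we obtain
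\[
 I_\delta(z)\ge I(z)-\frac{2CK_0^2}{c_0}\,\delta\,|z|,\qquad z\in S .
\]
Thus, if $I$ dominates $\theta$, then $I_\delta$ is a subsolution dominating $\theta$ for all small $\delta>0$. This proves the two descriptions of $\D$.

They imply $\sup\{t\ge0;tc\in\D\}=\inf\{I(z);z\in S,\br{c,z}=1\}$. Markov's inequality shows that the decay rate is at least the left side, and (\ref{eqn:lower}) shows that it is at most the right side.
\end{proofof}

\begin{proofof}{Theorem~\ref{thr:convex}}
For a finite set $B\subset\R^d$, write $V_B(z)=\max_{p\in B}\br{p,z}$. Let $\mathcal B$ be the family of finite sets $B\ni0$ with the following two properties:
\begin{itemize}
\item $\psi(p)\le0$ for all $p\in B$;
\item $\rho_i(p)\le0$ whenever $p\in B$, $z\in F_i$ and $\br{p,z}=V_B(z)>0$.
\end{itemize}
This family is closed under finite unions. Let $H$ be the set of $\theta$ such that, for each $t\in(0,1)$, some $B\in\mathcal B$ satisfies $t\br{\theta,z}\le V_B(z)$ on $S$. Then $H$ is a convex lower set containing $0$.

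Let $\theta$ be $H$-admissible, and let $0<t<s<1$. For each $i$ with $\rho_i(\theta)>0$, we have $\theta\in H+\R e_i$. So there is a $B_i\in\mathcal B$ with $s\br{\theta,z}\le V_{B_i}(z)$ on $F_i$. Let $B$ be the union of these sets and $\{0,t\theta\}$. For such an $i$, the vector $t\theta$ cannot attain a positive maximum on $F_i$, because $t<s$. Hence $B\in\mathcal B$, and so $\theta\in H$. This proves $G^{(\infty)}\subset H$.

If $\theta$ is an interior point of $G^{(\infty)}$, then $\theta<t\theta'$ for some $\theta'\in H$ and $t<1$. Take a member of $\mathcal B$ for $t\theta'$, and another one for a positive vector in $H$. For their union $B$, the function $V_B$ is positive on $S\setminus\{0\}$. So it is a convex piecewise linear subsolution, and it dominates $\theta$.

Conversely, let $V_B$ be a convex piecewise linear subsolution. We may assume $0\notin B$. By separation, the convex lower hull of $B$ is
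\[
 K=\{\theta;\br{\theta,z}\le V_B(z)\mbox{ for all }z\in S\}.
\]
If $p\in B$ and $\rho_i(p)>0$, then $p$ is not active on $F_i\setminus\{0\}$. By compactness there is a $\kappa\in(0,1)$, common to all such pairs $(p,i)$, with $\br{p,z}\le(1-\kappa)V_B(z)$ on $F_i$. Separation in the coordinates other than $i$ gives $p\in(1-\kappa)K+\R e_i$.

By assumption, $tK\subset G^{(\infty)}$ for some $t\in(0,1)$. Let $0<t'<1$ and $t'\le t/(1-\kappa)$. For every $p\in B$, we have $\psi(t'p)<0$ by strict convexity, and so $t'p$ is $G^{(\infty)}$-admissible. Hence $t'K\subset G^{(\infty)}$. Repeating this step gives $tK\subset G^{(\infty)}$ for all $t\in(0,1)$. Every vector dominated by $V_B$ is an interior point of one of these sets.
\end{proofof}

\section{Counterexamples with a feed-forward structure}
\label{sect:ff}

For $0\le b<1$ and $0\le r<1$, consider the three dimensional data
\begin{equation}
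\label{eqn:data}
 \Sigma=\begin{pmatrix}1&-r&0\\-r&1&0\\0&0&1\end{pmatrix},\qquad
 \mu=\begin{pmatrix}-1\\-1\\0\end{pmatrix},\qquad
 R=\begin{pmatrix}1&b&0\\b&1&0\\-1&-1&1\end{pmatrix}.
\end{equation}
Conditions (i) and (iii) hold, since $Q$ has eigenvalues $0$ and $\pm b$. For $b=0$, this is the network described in Section~\ref{sect:intro}, and $R$ is of the Harrison--Reiman type. Put
\[
 \tau=\frac{2(1-b)}{1+2rb+b^2},\qquad \beta=1+r\tau,\qquad \alpha=\beta+b\tau .
\]
Throughout this section we assume:
\begin{itemize}
\item[(iv)] $\tau<\beta$.
\end{itemize}
Then $0<\beta-\tau<\alpha$, and we define
\[
 \alpha_*=\sqrt{\alpha^2-(\beta-\tau)^2}<\alpha .
\]

\begin{theorem}{\rm
\label{thr:ff}
For the data (\ref{eqn:data}) under (iv), the stationary distribution exists, and the following statements hold.
\begin{itemize}
\item[(a)] We have
\[
 \lim_{x\to\infty}\frac1x\log P(Z_3\ge x)=-\alpha .
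\]
Moreover, $se_3\in\D$ and $\varphi_i(se_3)<\infty$ for all $s<\alpha$ and $i=1,2,3$.
\item[(b)] $G^{(\infty)}\subset\{\theta;\ \theta_1\le\tau,\ \theta_2\le\tau,\ \theta_3\le\alpha_*\}$.
\item[(c)] Every $\theta$ with $\psi(\theta)\le0$ and $\varphi(\theta)<\infty$ satisfies $\theta_3\le\alpha_*$.
\end{itemize}
In particular, both assertions of the conjecture are false.
}\end{theorem}

\begin{corollary}{\rm
\label{cor:open}
For $d=3$, the conjecture fails on a nonempty open set of data $(\Sigma,\mu,R)$. For every $d\ge3$, it fails for some data with a Harrison--Reiman reflection matrix.
}\end{corollary}

\begin{remark}{\rm
\label{rem:cases}
Two special cases are worth recording.
\begin{itemize}
\item If $b=0$, then $\tau=2$ and (iv) means $r>\frac12$. We have $\alpha=1+2r$ and $\alpha_*=\sqrt{8r}$. For example, $r=\frac89$ gives $\alpha=\frac{25}9$ and $\alpha_*=\frac{24}9$.
\item If $r=0$, then $\Sigma$ is the identity and (iv) means $b>\sqrt2-1$. As $b\uparrow1$, we have $\tau\to0$, $\alpha\to1$ and $\alpha_*\to0$. So $\alpha/\alpha_*$ is unbounded.
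\end{itemize}
}\end{remark}

\begin{remark}{\rm
\label{rem:nonconvex}
No convex subsolution $V$ can give the true rate. Indeed, each gradient $p$ of such a function satisfies $\br{p,z}\le V(z)$ on $S$. Hence $\varphi(tp)<\infty$ for $t<1$ by Lemma~\ref{lem:upper}, and $p_3\le\alpha_*$ by (c). Thus $V(e_3)\le\alpha_*$.

The reason can be seen from the paths. Station 3 grows most easily when neither of the other stations loses capacity by idling. Filling station 1 alone costs $\tau$ per unit, and so does filling station 2 alone. A convex hull treats these two possibilities as if they could be mixed at the same unit cost. The process cannot do this, since it is more expensive to fill both stations at once. The optimal path found below fills only one of them. Optimal paths with such a preliminary phase are familiar from the work of Ganesh and O'Connell \cite{GO}.
}\end{remark}

Before the proofs, we collect some identities. For the data (\ref{eqn:data}),
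\[
 \psi(\theta)=\tfrac12(\theta_1^2+\theta_2^2+\theta_3^2)-r\theta_1\theta_2-\theta_1-\theta_2,
\]
\[
 \rho_1(\theta)=\theta_1+b\theta_2-\theta_3,\qquad
 \rho_2(\theta)=b\theta_1+\theta_2-\theta_3,\qquad
 \rho_3(\theta)=\theta_3 .
\]
The definition of $\tau$ says that $\psi(\tau,-b\tau,0)=0$. Completing the square in $\theta_2$, we get
\begin{equation}
\label{eqn:square}
 \psi(\tau,\theta_2,\theta_3)=\tfrac12\big((\theta_2-\beta)^2+\theta_3^2-\alpha^2\big).
\end{equation}
Define
\[
 p^1=(\tau,-b\tau,0),\quad p^2=(-b\tau,\tau,0),\quad
 q^1=(\tau,\beta,\alpha),\quad q^2=(\beta,\tau,\alpha).
\]
By (\ref{eqn:square}) and the symmetry between the first two coordinates, $\psi$ vanishes at these four points. Direct computation gives
\begin{equation}
\label{eqn:rho}
 \rho_2(p^1)=\rho_3(p^1)=0,\qquad \rho_2(q^1)=0,\qquad \rho_2(q^2)=-(1-b)(\beta-\tau)<0,
\end{equation}
and
\begin{eqnarray}
\label{eqn:grad1}
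 \nabla\psi(p^1)&=&(1-b)e_1-\alpha R^{(2)}-\alpha R^{(3)},\\
\label{eqn:grad2}
 \nabla\psi(q^1)&=&-he_1+\alpha e_3,\qquad\mbox{where } h=(1+r)(\beta-\tau)>0 .
\end{eqnarray}
Finally, we claim that
\begin{equation}
\label{eqn:corner}
 \max\{\theta_3;\ \psi(\theta)\le0,\ \theta_1\le\tau,\ \theta_2\le\tau\}=\alpha_* .
\end{equation}
Both partial derivatives of the convex function $\psi(\cdot,\cdot,0)$ at $(\tau,\tau)$ equal $\tau-\beta<0$. So its minimum over $\theta_1,\theta_2\le\tau$ is attained at this corner. By (\ref{eqn:square}), the minimum is $-\alpha_*^2/2$. Since $\psi(\theta)=\psi(\theta_1,\theta_2,0)+\theta_3^2/2$, this proves (\ref{eqn:corner}).

\begin{proofof}{Theorem~\ref{thr:ff}}
We divide the proof into three steps.

\smallskip
\noindent{\it Step 1: a nonconvex subsolution.} Fix $t\in(0,1)$, and put
\[
 m(z)=\min(\tau z_1+\beta z_2,\ \beta z_1+\tau z_2),
\]
\begin{equation}
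\label{eqn:V}
 V(z)=\max\Big\{\br{p^1,z},\ \br{p^2,z},\ t\,m(z),\ t^2\big(m(z)+\alpha z_3\big)\Big\}.
\end{equation}
This has the form (\ref{eqn:maxmin}) with the four sets
\[
 \{p^1\},\quad \{p^2\},\quad \{t(\tau,\beta,0),\,t(\beta,\tau,0)\},\quad \{t^2q^1,\,t^2q^2\}.
\]
We check the conditions of Lemma~\ref{lem:maxmin}. The last term of (\ref{eqn:V}) is positive on $S\setminus\{0\}$, which gives (a). Condition (b) follows from (\ref{eqn:square}), the convexity of $\psi$ and $\psi(0)=0$. For (c), we consider the faces in turn.

Let $z\in F_3\setminus\{0\}$. Then $m(z)>0$, and the last term of (\ref{eqn:V}) is strictly smaller than the third. So every active vector has third entry zero, and $\rho_3$ vanishes at it.

Let $z\in F_2\setminus\{0\}$. The second term is at most $0$, so it is smaller than $V(z)$. By (iv), the third term equals $t\tau z_1$. This is smaller than the first term if $z_1>0$, and it is zero if $z_1=0$. Hence only $p^1$, $t^2q^1$ and $t^2q^2$ can be active. By (\ref{eqn:rho}), each of them satisfies $\rho_2\le0$. The face $F_1$ is symmetric to $F_2$.

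Thus $V$ is a subsolution, and $V(z)\ge t^2(\tau z_1+\tau z_2+\alpha z_3)$. Since $t<1$ is arbitrary, Lemma~\ref{lem:upper} shows that $\pi$ exists, and that $se_3\in\D$ and $\varphi_i(se_3)<\infty$ for all $s<\alpha$. Markov's inequality gives
\[
 \limsup_{x\to\infty}\frac1x\log P(Z_3\ge x)\le-\alpha .
\]

\smallskip
\noindent{\it Step 2: a path with two phases.} Start from the origin, and let $\dot x=\nabla\psi(p^1)$. By (\ref{eqn:grad1}), the reflected path has $\dot y=(0,\alpha,\alpha)$ and $\dot z=(1-b)e_1$. By (\ref{eqn:legendre}), (\ref{eqn:rho}) and (\ref{eqn:grad1}), the cost per unit time is $(1-b)\tau$. Together with symmetry, this shows that
\begin{equation}
\label{eqn:axis}
 I(e_1)\le\tau,\qquad I(e_2)\le\tau .
\end{equation}
Follow this path up to the point $he_1$, at cost $\tau h$. Then let $\dot x=\nabla\psi(q^1)$ for one unit of time. By (\ref{eqn:grad2}), the path moves to $\alpha e_3$ within $S$, with $y$ constant. This phase costs
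\[
 \br{q^1,\nabla\psi(q^1)}=\alpha^2-\tau h .
\]
The total cost is $\alpha^2$, so $I(e_3)\le\alpha$. Applying (\ref{eqn:lower}) with $z=(1+\varepsilon)e_3$ and letting $\varepsilon\to0$ completes the proof of (a).

If $\varphi(\theta)<\infty$, then $\theta_1,\theta_2\le\tau$ by (\ref{eqn:axis}) and Lemma~\ref{lem:lower}. Hence (c) follows from (\ref{eqn:corner}).

\smallskip
\noindent{\it Step 3: a box which the iteration cannot leave.} For arbitrary three dimensional data, define
\begin{eqnarray*}
 \tau_1&=&\max\{\theta_1;\ \psi(\theta)\le0,\ \rho_2(\theta)\le0,\ \rho_3(\theta)\le0\},\\
 \tau_2&=&\max\{\theta_2;\ \psi(\theta)\le0,\ \rho_1(\theta)\le0,\ \rho_3(\theta)\le0\},\\
 \tau_3&=&\max\{\theta_3;\ \psi(\theta)\le0,\ \theta_1\le\tau_1,\ \theta_2\le\tau_2\}.
\end{eqnarray*}
Each maximum is over a compact set containing $0$. So $K=\{\theta;\theta\le(\tau_1,\tau_2,\tau_3)\}$ is a convex lower set containing $0$.

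Let $\theta$ be $K$-admissible. If $\theta_1>\tau_1$, then $\theta$ belongs to neither $K+\R e_2$ nor $K+\R e_3$. This forces $\rho_2(\theta)\le0$ and $\rho_3(\theta)\le0$, contrary to the definition of $\tau_1$. Thus $\theta_1\le\tau_1$. Similarly $\theta_2\le\tau_2$, and then $\theta_3\le\tau_3$. Hence $K$ contains all its admissible points, and
\begin{equation}
\label{eqn:box}
 G^{(\infty)}\subset K .
\end{equation}

For the data (\ref{eqn:data}), convexity together with (\ref{eqn:rho}) and (\ref{eqn:grad1}) gives
\[
 \psi(\theta)\ge\br{\nabla\psi(p^1),\theta-p^1}
 =(1-b)(\theta_1-\tau)-\alpha\rho_2(\theta)-\alpha\rho_3(\theta).
\]
Therefore $\tau_1\le\tau$, and equality holds because of the point $p^1$. By symmetry $\tau_2=\tau$, and $\tau_3=\alpha_*$ by (\ref{eqn:corner}). This proves (b).
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:open}}
Fix data as in Theorem~\ref{thr:ff}, and fix $s\in(\alpha_*,\alpha)$. Let $V$ be given by (\ref{eqn:V}), and put
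\[
 W(z)=tV(z)-\varepsilon\br{w,z}.
\]
If $t<1$ is close to $1$ and $\varepsilon>0$ is then taken small, $W$ is a subsolution dominating $se_3$. Its gradient takes finitely many values, and these satisfy (S1) and (S2) with strict inequalities. Conditions (i) and (ii) are open. So $W$ remains a subsolution for all nearby data, and for these data $\pi$ exists and $se_3\in\D$.

On the other hand, the sets $\{\psi\le0\}$ stay in a fixed ball for nearby data. Taking limits of maximizers shows that $\tau_1$, $\tau_2$ and then $\tau_3$ are upper semicontinuous in the data. Thus $\tau_3<s$ for all nearby data. By (\ref{eqn:box}), the conjecture fails for them.

For $d>3$, take $b=0$, and append independent one dimensional reflecting Brownian motions with variance $1$ and drift $-1$. The distribution of $Z_3$ is unchanged. For each $j\ge4$, the term $\frac12\theta_j^2-\theta_j$ is added to $\psi$, and $\rho_j(\theta)=\theta_j$. Let $K'=K\times\R^{d-3}$, and let $\theta$ be $K'$-admissible. If $\theta_j>0$ for some $j\ge4$, then $\theta\in K'+\R e_j=K'$. Otherwise all the added terms are nonnegative, so $(\theta_1,\theta_2,\theta_3)$ is $K$-admissible and again $\theta\in K'$. Hence $G^{(\infty)}\subset K'$, and the conjectured rate of $Z_3$ is still at most $\alpha_*$.
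\end{proofof}

\section{Counterexamples with cyclic reflection}
\label{sect:cyclic}

We next show that the hypothesis of Theorem~\ref{thr:convex} cannot be dropped. Let $\Sigma$ be any positive definite $3\times3$ matrix, and let
\begin{equation}
\label{eqn:cyclic}
 \mu=-\begin{pmatrix}1\\1\\1\end{pmatrix},\qquad
 R=\begin{pmatrix}1&b&0\\0&1&b\\b&0&1\end{pmatrix},\qquad 1\le b<2 .
\end{equation}
Condition (ii) holds because $R$ is nonnegative with a positive diagonal.

\begin{theorem}{\rm
\label{thr:cyclic}
For the data (\ref{eqn:cyclic}), there is a convex piecewise linear subsolution. In particular, $\pi$ exists and $0\in\D$. Nevertheless,
\[
 G^{(\infty)}=\{\theta;\theta\le0\}.
\]
Thus the iteration gives the decay rate $0$ in every direction, although all marginal distributions have exponentially bounded tails.
}\end{theorem}

\begin{remark}{\rm
For $b>1$, the fluid paths of this model spiral along the boundary. Its stability and its light tails are known (see \cite{BDH,BL,EBY}). The point of the theorem is the statement on $G^{(\infty)}$. The three faces have to be controlled at the same time, whereas the iteration must begin with one of them.
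}\end{remark}

\begin{proofof}{Theorem~\ref{thr:cyclic}}
We have
\[
 \rho_1(\theta)=\theta_1+b\theta_3,\qquad \rho_2(\theta)=\theta_2+b\theta_1,\qquad \rho_3(\theta)=\theta_3+b\theta_2 .
\]
Choose $a$ with $b-1<a<1$, and put
\[
 p^1=(-b,a,1),\qquad p^2=(1,-b,a),\qquad p^3=(a,1,-b).
\]
Since $\br{\mu,p^j}=-(1+a-b)<0$, there is an $\varepsilon>0$ with $\psi(\varepsilon p^j)\le0$ for all $j$. Let $V(z)=\varepsilon\max_j\br{p^j,z}$. It is positive on $S\setminus\{0\}$, because $p^1+p^2+p^3=(1+a-b)(1,1,1)$. For $z\in F_3\setminus\{0\}$,
\[
 \br{p^3-p^1,z}=(a+b)z_1+(1-a)z_2>0,
\]
so $\varepsilon p^1$ is not active there. Moreover, $\rho_3(p^3)=0$ and $\rho_3(p^2)=a-b^2<0$. The other faces follow by cyclic symmetry. Lemmas~\ref{lem:maxmin} and~\ref{lem:upper} now give the first two claims.

It remains to show that no $G^{(0)}$-admissible point $\theta$ has a positive entry. Since $\psi(\theta)<0$, such a point satisfies
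\begin{equation}
\label{eqn:sum}
 \theta_1+\theta_2+\theta_3>0 .
\end{equation}
Suppose that at least two entries are positive. Then $\theta\notin G^{(0)}+\R e_i$ for every $i$, so all three numbers $\rho_i(\theta)$ are nonpositive. Their sum is $(1+b)(\theta_1+\theta_2+\theta_3)$, which contradicts (\ref{eqn:sum}).

Suppose that exactly one entry is positive. By cyclic symmetry of $\mu$ and $R$, we may assume that it is $\theta_1$. Then $\theta\notin G^{(0)}+\R e_2$, so $\theta_2\le-b\theta_1$. Since $\theta_3\le0$, the sum of the entries is at most $(1-b)\theta_1\le0$. This again contradicts (\ref{eqn:sum}). Hence $G^{(\infty)}=G^{(0)}$.
\end{proofof}

\section{Concluding remarks}
\label{sect:remarks}

We have shown that dimension two is the largest one in which the conjecture holds for all data. The convergence domain is always convex, but from dimension three on it cannot always be found by convex subsolutions. We close with some questions which are not answered here.

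\begin{itemize}
\item[] ({\it Special networks}) The example of Section~\ref{sect:ff} uses two stations that merge into a third. It does not decide the conjecture for tandem networks with independent arrival and service noises. By Theorems~\ref{thr:true} and~\ref{thr:convex}, once the iteration starts, the question is whether convex piecewise linear subsolutions suffice for them.

\smallskip
\item[] ({\it Size of the error}) The unbounded ratio in Remark~\ref{rem:cases} uses positive off-diagonal entries of $R$. In our examples with Harrison--Reiman matrices, $\alpha/\alpha_*$ stays below $3/\sqrt8$. We do not know how large the error of the conjecture can be in that class.

\smallskip
\item[] ({\it General reflection matrices}) Lemma~\ref{lem:upper} and Theorem~\ref{thr:convex} hold for every completely-$\mathcal S$ matrix. Our lower bound, and with it Theorem~\ref{thr:true}, relies on condition (iii) through Lemma~\ref{lem:lip}. We make no claim about that theorem without this condition.
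\end{itemize}

\appendix
\section*{Appendix}

\subsection*{A. Proof of Lemma~\ref{lem:lip}}

Let $N$ be $R$ with its diagonal replaced by zeros, so that $|N_{ij}|=Q_{ij}$. By the one dimensional reflection formula, $y$ solves the reflection problem for $x$ if and only if
\begin{equation}
\label{eqn:fixed}
 y_i(t)=\sup_{s\le t}\big(-x_i(s)-(Ny)_i(s)\big)^+,\qquad i=1,\ldots,d .
\end{equation}
By (iii), the matrix $\sum_{n\ge0}Q^n$ is finite. Let $v$ be its vector of row sums. Then $v>0$ and $Qv<v$. So the right side of (\ref{eqn:fixed}) is a contraction for the norm $\max_i\|y_i\|/v_i$. This gives the existence and uniqueness of $\Phi(x)$.

Now put $u_i'=x_i'+(Ny')_i$, so that $z_i'=u_i'+y_i'$. Since $z'_i\ge0$ and $y'_i$ is nondecreasing,
\[
 y_i'(t)\ge\sup_{s\le t}(-u_i'(s))^+ .
\]
If $y_i'(t)>0$, let $s$ be the first time at which $y_i'$ takes the value $y_i'(t)$. Then $s$ is a point of increase of $y'_i$, so $z_i'(s)\le\eta$, and hence $y_i'(t)\le\eta-u_i'(s)$. In all cases,
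\[
 0\le y_i'(t)-\sup_{s\le t}(-u_i'(s))^+\le\eta .
\]
Comparing this with (\ref{eqn:fixed}), we obtain
\[
 \|y_i-y_i'\|\le\|x-x'\|+\eta+\sum_jQ_{ij}\|y_j-y_j'\| .
\]
Iterating gives $\|y_i-y_i'\|\le v_i(\|x-x'\|+\eta)$. The lemma follows from $\Phi(x)-z'=x-x'+R(y-y')$. \qed

\end{document}
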